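\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}{\varkappa}
\newcommand{\data}{\textit{\texttt{data}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

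\title[Wolff potentials and systems with measurable coefficients]{Wolff potentials and measure data vectorial problems with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider measure data systems of Uhlenbeck type with Orlicz growth and a scalar coefficient that is merely measurable. We prove pointwise Wolff potential estimates when the growth indices lie in $[2-\frac2n,2+\frac{2}{n-2}]$, and for all indices when the coefficient has small mean oscillation. The bound $2-\frac2n$ is optimal. For every $1<p<2-\frac2n$ we construct a weighted $p$-Laplace system with a bounded discontinuous solution for the null datum, and one with a solution that blows up at a point of finite potential. Discontinuous solutions exist also for $n\ge6$ and $4+\frac4{n-3}<p<n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

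\section{Introduction}

Since the work of Uhlenbeck \cite{Uhl}, systems whose nonlinearity depends only on the length of the gradient have been known to share much of the regularity of single equations. We examine how far this extends to the potential theory of very weak solutions $u:\Omega\subset\R^n\to\R^m$ to
\begin{equation}\label{eq:main}
-\dv\Big(a(x)\frac{g(|Du|)}{|Du|}Du\Big)=\mu\quad\text{in }\Omega .
\end{equation}
Here $\mu$ is a bounded vector measure, $a$ is a scalar function between two positive constants, and $g=G'$ for an $N$-function $G$ with
\[
1<i_G=\inf_{t>0}\frac{tg(t)}{G(t)}\le\sup_{t>0}\frac{tg(t)}{G(t)}=s_G<\infty .
\]

For a single equation, pointwise bounds by the Wolff potential are due to Kilpel\"ainen and Mal\'y \cite{KiMa}, and their Orlicz versions are in \cite{Maly,CGZG}. They need no regularity of $a$. For systems, Kuusi and Mingione \cite{KuMi} treated $G(t)=t^p$ with $p>2-\frac1n$ and constant $a$. The closest result to ours is by Chlebicka, Youn and Zatorska-Goldstein \cite[Theorem~2.1]{CYZG}. It covers $i_G\ge2$ and continuous $a$, with constants depending on the modulus of continuity of $a$. See also \cite{CYZG2} for existence and \cite{CKW} for gradient estimates.

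One would like to have the estimate for every $G$ and every measurable $a$, as in the scalar case. Continuity of $a$ is usually motivated by De Giorgi's example \cite{DeG}, but that example is not of the form \eqref{eq:main}. For $\mu=0$, local boundedness is available by the methods of \cite{Meier,BDNS}, whereas the everywhere regularity theory \cite{Uhl,DSV,Ok} concerns autonomous systems and their perturbations. We show that the answer depends on the growth.
\begin{itemize}
\item The estimate holds for every measurable $a$ if $2-\frac2n\le i_G\le s_G\le2+\frac2{n-2}$. To our knowledge, even continuity of solutions for $\mu=0$ is new in this range.
\item It holds with no restriction on $i_G,s_G$ if $a$ is continuous, or just has small mean oscillation.
\item For measurable $a$ and $G(t)=t^p$ it fails for every $1<p<2-\frac2n$, and also for some $p>4$.
\end{itemize}
For power growth this settles the question when $p\le2$, and for all $p$ when $n\le3$. For $n\ge4$ an interval of exponents above $2$ remains open, see Remark~\ref{rem:open}.

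The passage from homogeneous to measure data problems follows the scheme of \cite{KuMi,CYZG}: harmonic approximation, then iteration on concentric balls. Our proof of the approximation is direct and does not use $i_G\ge2$. The main new tool is an oscillation estimate. We run a De Giorgi iteration on caps of the convex hull of the range of the solution. The loss of ellipticity on a cap is measured by its flatness, and we compensate for it by averaging over directions. The idea of gaining one dimension by working on spheres is taken from Bella and Sch\"affner \cite{BS}.

The counterexamples map a snowflake curve onto a circle with vanishing gradient, in the spirit of Whitney's example \cite{Wh}. They use a piecewise smooth version of the snowflaking maps of Wu \cite{Wu} and of Romney and Vellis \cite{RV}. The scalar coefficient is then produced with known tools: laminates and coated inclusions \cite{Milton}, staircase constructions \cite{Far}, and convex integration \cite{MS,Kir}.

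Section~\ref{sec:results} contains the statements and Section~\ref{sec:prelim} the preliminaries. The oscillation estimate is proven in Section~\ref{sec:harm}, the approximation in Section~\ref{sec:approx}, and the potential estimates in Section~\ref{sec:proof}. The counterexamples occupy Section~\ref{sec:sharp} and the Appendix.

\section{Main results and their consequences}\label{sec:results}

\subsection{The statement of the problem}

\noindent\underline{\it Essential notation}. The rows of $Du\in\R^{m\times n}$ are the gradients of the components of $u$. The scalar, Frobenius and tensor products are denoted by `$\cdot$', `$:$' and `$\otimes$'. We write $(f)_B=\fint_Bf\,dx$ and $n'=\frac n{n-1}$.

\medskip
\noindent\underline{\it Assumption {\bf(A-vect)}}. The set $\Omega\subset\R^n$ is open, $n\ge2$, and
\[
\opA(x,\xi)=a(x)\frac{g(|\xi|)}{|\xi|}\xi ,
\]
where $a:\Omega\to[c_a,C_a]$ is measurable and $c_a>0$. The $N$-function $G$ is of class $C^2((0,\infty))$, and $g=G'$ satisfies the usual ellipticity condition $0<i_g\le tg'(t)/g(t)\le s_g<\infty$. We put $\data=(n,m,i_g,s_g,i_G,s_G,c_a,C_a)$ and
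\[
\cW_G^\mu(x_0,r)=\int_0^rg^{-1}\Big(\frac{|\mu|(B_\vr(x_0))}{\vr^{n-1}}\Big)d\vr .
\]

\medskip
\noindent\underline{\it Solutions Obtained as a Limit of Approximation}. A weak solution is a distributional solution in $W^{1,G}_{loc}$. It is called $\opA$-harmonic if $\mu=0$. A map $u$ is a SOLA to \eqref{eq:main} if there are weak solutions $u_j$ with data $\mu_j\in L^1_{loc}$ such that $u_j\to u$ in $L^\gamma_{loc}$ for some $\gamma>0$, $\mu_j\to\mu$ weakly as measures, and
\[
\limsup_j|\mu_j|(B)\le|\mu|(\overline B)\quad\text{for every ball }B\Subset\Omega .
\]
This includes the SOLA of \cite{CYZG}. We do not ask that $u\in W^{1,1}_{loc}$, since for $p\le2-\frac1n$ the fundamental solution does not satisfy this. A weak solution with a measure datum is locally a SOLA: mollify $\mu$ and solve the Dirichlet problem.

\subsection{Main results}

\begin{theo}[Pointwise Wolff potential estimates]\label{theo:main}
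There is $\delta_0=\delta_0(\data)>0$ with the following property. Let $u$ be a SOLA to \eqref{eq:main} under {\bf(A-vect)}, let $B_r(x_0)\Subset\Omega$, and assume one of the conditions
\begin{itemize}
\item[(i)] $2-\frac2n\le i_G\le s_G\le2+\frac2{n-2}$ (no restriction if $n=2$);
\item[(ii)] $i_G\ge n$;
\item[(iii)] $\fint_{B_\vr(x_0)}|a-(a)_{B_\vr(x_0)}|\,dx\le\delta_0$ for all $\vr\le r$.
\end{itemize}
If $\cW^\mu_G(x_0,r)<\infty$, then there is a vector $u(x_0)$ such that
\begin{equation}\label{eq:leb}
\lim_{\vr\to0}\fint_{B_\vr(x_0)}|u-u(x_0)|^\gamma dx=0\qquad\text{for }0<\gamma<n'(i_G-1).
\end{equation}
Moreover, for all $\gamma>0$ and $y\in\R^m$,
\begin{equation}\label{eq:wolff}
|u(x_0)-y|\le C(\data,\gamma)\bigg(\cW^\mu_G(x_0,r)+\Big(\fint_{B_r(x_0)}|u-y|^\gamma dx\Big)^{1/\gamma}\bigg).
\end{equation}
\end{theo}

If $i_G>2-\frac1n$, then \eqref{eq:leb} says that $x_0$ is a Lebesgue point. A continuous $a$ satisfies (iii) on small balls. Hence \cite[Theorem~2.1]{CYZG} follows by taking $\gamma=1$ and $y=(u)_{B_r(x_0)}$ or $y=0$. Case (i) rests on the next result.

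\begin{theo}[H\"older continuity]\label{theo:holder}
Assume {\bf(A-vect)} and {\rm(i)}. There are $c,\alpha>0$, depending only on $\data$, such that every $\opA$-harmonic map $v$ satisfies
\[
\osc_{B_\vr}v\le c(\vr/r)^\alpha\osc_{B_r}v
\]
for all concentric balls $B_\vr\subset B_r\Subset\Omega$.
\end{theo}

\begin{theo}[Counterexamples]\label{theo:counter}
Let $m\ge2$, $G(t)=t^p/p$ and $\Omega=B_1(0)$.
\begin{itemize}
\item[(a)] Suppose that $1<p<2-\frac2n$, or that $n\ge6$ and $4+\frac4{n-3}<p<n$. Then there are $a$ as in {\bf(A-vect)} and a bounded $\opA$-harmonic map $u\in W^{1,p}(\Omega,\R^m)$ with
\[
\liminf_{\vr\to0}\fint_{B_\vr(0)}|u-(u)_{B_\vr(0)}|\,dx>0 .
\]
\item[(b)] Suppose that $1<p<2-\frac2n$, or that $p>4$ and $(n-4)(p-4)>p(p-1)$. Then there are $a$ as in {\bf(A-vect)}, a bounded measure $\mu$ and a weak solution $u\in W^{1,p}(\Omega,\R^m)$ with
\[
\cW^\mu_G(0,1)<\infty\qquad\text{and}\qquad\lim_{\vr\to0}\fint_{B_\vr(0)}|u|^\gamma dx=\infty\quad\text{for all }\gamma>0 .
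\]
\end{itemize}
\end{theo}

\begin{rem}\label{rem:open}\rm
Let $G(t)=t^p/p$ and $m\ge2$. If $p\le2$ or $n\le3$, the conclusion of Theorem~\ref{theo:main} holds for all measurable coefficients if and only if $p\ge2-\frac2n$. We do not know whether it holds when $n\ge4$, $p<n$ and $2+\frac2{n-2}<p\le4+\frac4{n-3}$.
\end{rem}

\subsection{Local behaviour of very weak solutions}
The regularity criteria of \cite{CYZG} extend to the present setting.

\begin{coro}\label{coro}
Let $u$ be a SOLA under {\bf(A-vect)}. Assume {\rm(i)}, or {\rm(ii)}, or that {\rm(iii)} holds for all balls of radius less than some $R_0>0$.
\begin{itemize}
\item[(a)] If $\vr\,g^{-1}(\vr^{1-n}|\mu|(B_\vr(x_0)))\to0$ as $\vr\to0$, then $\inf_y\fint_{B_\vr(x_0)}|u-y|^\gamma dx\to0$ for $\gamma$ as in \eqref{eq:leb}.
\item[(b)] If $\cW^\mu_G(\cdot,\vr)\to0$ locally uniformly as $\vr\to0$, then $u$ is continuous.
\item[(c)] If $|\mu|(B_\vr)\le c\vr^{n-1}g(\vr^{\theta-1})$ for some $\theta\in(0,1)$ and all small balls, then $u$ is locally H\"older continuous.
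\end{itemize}
\end{coro}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic inequalities}
Up to Section~\ref{sec:proof}, the constants $c$ and those hidden in $\lesssim$ and $\approx$ depend on $\data$ and on the indicated parameters. We put
\[
p_0=\min\{i_G,2\},\qquad q=\max\{s_G,2\},\qquad\gamma_0=p_0-1 .
\]
We have $tg(t)\approx G(t)$, and $G(\lambda t)/G(t)$ lies between $\lambda^{i_G}$ and $\lambda^{s_G}$. Hence, for $\theta>0$ and $\eta\in[0,1]$,
\begin{equation}\label{eq:young}
\eta^{q-1}g(t)s\le\theta\eta^qG(t)+c(\theta)G(s),\qquad g(t)s\le\theta G(s)+c(\theta)G(t).
\end{equation}
By \cite[Lemma~3]{DiEt}, $(\opA(x,\xi)-\opA(x,\zeta)):(\xi-\zeta)\approx\frac{g(|\xi|+|\zeta|)}{|\xi|+|\zeta|}|\xi-\zeta|^2$. Distinguishing whether or not $|\xi-\zeta|$ is small compared with $|\xi|+|\zeta|$, we get
\begin{equation}\label{eq:mono}
G(|\xi-\zeta|)\le\theta\big(G(|\xi|)+G(|\zeta|)\big)+c(\theta)\big(\opA(x,\xi)-\opA(x,\zeta)\big):(\xi-\zeta).
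\end{equation}
If $u$ solves \eqref{eq:main} in $B_r(x_0)$, $\lambda>0$ and $y\in\R^m$, then
\begin{equation}\label{eq:scale}
\bar u(x)=\frac{u(x_0+rx)-y}{\lambda r}
\end{equation}
solves in $B_1$ a system with the same $\data$. It has $\bar g(t)=g(\lambda t)/g(\lambda)$ and a datum of mass $r^{1-n}|\mu|(B_r(x_0))/g(\lambda)$.

\subsection{Auxiliary results}

\begin{lem}[{\cite[Lemmas 6.1 and 7.1]{Giusti}}]\label{lem:iter}
{\rm(a)} Let $\phi\ge0$ be bounded on $[r_0,r_1]$ and let $\phi(r)\le\frac12\phi(R)+A(R-r)^{-\beta}$ for $r<R$. Then $\phi(r_0)\le c(\beta)A(r_1-r_0)^{-\beta}$.

{\rm(b)} Let $0\le Y_{j+1}\le Ab^jY_j^{1+\theta}$ with $b>1$, $\theta>0$ and $Y_0\le A^{-1/\theta}b^{-1/\theta^2}$. Then $Y_j\le b^{-j/\theta}Y_0$.
\end{lem}

\begin{lem}\label{lem:known}
Let $v$ be $\opA$-harmonic in $2B$. There is $\epsilon=\epsilon(\data)>0$ such that
\[
\Big(\fint_BG(|Dv|)^{1+\epsilon}dx\Big)^{\frac1{1+\epsilon}}\le c\fint_{2B}G(|Dv|)\,dx .
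\]
If $a$ is constant, the left-hand side can be replaced by $\sup_BG(|Dv|)$.
\end{lem}

The first claim is the standard consequence of the Caccioppoli inequality, the Sobolev--Poincar\'e inequality \cite[Theorem~7]{DiEt} and Gehring's lemma. The second is \cite[Lemma~5.8]{DSV}.

\subsection{A priori estimates}

\begin{lem}\label{lem:apriori}
Let $g(1)=1$ and let $u\in W^{1,G}(B_1,\R^m)$ be a weak solution with $\mu\in L^1$. Suppose that $\delta:=|\mu|(B_1)\le1$ and $\fint_{B_1}|u|^\gamma dx\le1$ for some $\gamma>0$. Then
\begin{equation}\label{eq:ap1}
\int_{B_{1/2}}|u|^{\gamma'}dx\le c(\gamma,\gamma')\qquad\text{for }0<\gamma'<n'(i_G-1).
\end{equation}
Moreover, there are $L\ge1$ and a function $\omega$ with $\omega(0)=\omega(0^+)=0$, both depending only on $\data$ and $\gamma$, such that
\begin{gather}
\int_{B_{1/2}\cap\{|u|>L\}}|u|^{i_G-1}dx+\int_{B_{1/2}\cap\{L<|u|<2L\}}G(|Du|)\,dx\le\omega(\delta),\label{eq:ap2}\\
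\int_{B_{1/2}\cap\{|u|\le2L\}}G(|Du|)\,dx\le c(\gamma).\label{eq:ap3}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Step 1. An inequality on level sets.} For $k>0$ and a small $\epsilon\in(0,1/q)$ put
\[
\Gamma_k=\frac{g(|u|)}{g(k)},\qquad Y(k,r)=\int_{B_r\cap\{|u|>k\}}\Gamma_k\Big(\frac{|u|}k\Big)^{q\epsilon}dx<\infty .
\]
Let $k<l\le2k$, $\tau=(l-k)/k$ and $\frac12\le r<R\le1$. We claim that
\begin{multline}\label{eq:level}
\int_{B_r\cap\{|u|>l\}}\frac{k^\epsilon G(|Du|)}{g(k)|u|^{1+\epsilon}}dx+\bigg(\int_{B_r\cap\{|u|>l\}}\Big(\frac{k^\epsilon\Gamma_k}{|u|^\epsilon}\Big)^{n'}dx\bigg)^{1/n'}\\
\le\frac{c(\epsilon)}{\tau^2}\Big(\frac{Y(k,R)}{(R-r)^q}+\frac\delta{g(k)}\Big).
\end{multline}
Let $\eta$ be a cutoff function between $B_r$ and $B_R$, and let $\phi(t)=(1-(k/t)^\epsilon)_+$. For $t=|y|>k$, the differential of $y\mapsto\phi(|y|)y/|y|$ is symmetric with eigenvalues $\phi'(t)$ and $\phi(t)/t$. Both are at least $\epsilon\phi(t)k^\epsilon t^{-1-\epsilon}$. We test the system with $\eta^q\phi(|u|)u/|u|$ and use \eqref{eq:young} with $s=|u|(|u|/k)^\epsilon|D\eta|$. This gives
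\[
\int\eta^q\phi(|u|)\frac{k^\epsilon G(|Du|)}{|u|^{1+\epsilon}}dx\le c(\epsilon)\Big(\frac{g(k)Y(k,R)}{(R-r)^q}+\delta\Big).
\]
Since $\phi(t)\ge\tau/c(\epsilon)$ for $t\ge\frac{k+l}2$, the first term in \eqref{eq:level} is estimated. For the second, let $\zeta$ grow linearly from $0$ to $1$ on $[\frac{k+l}2,l]$ and be constant elsewhere. Apply the Sobolev inequality in $W_0^{1,1}$ to $\eta^q\zeta(|u|)\Gamma_k(k/|u|)^\epsilon$, and use $g(|u|)|Du|\lesssim G(|u|)+G(|Du|)$ together with the last display.

\textbf{Step 2. Summability.} Let $\chi=(1+n')/2$. On $\{|u|>k\}$ we have $\Gamma_k\gtrsim(|u|/k)^{i_G-1}$. So, for small $\epsilon$, the $\chi$-th power of the integrand of $Y$ is bounded by a multiple of the second integrand in \eqref{eq:level}.

Put $k(r)=\inf\{k\ge1:Y(k,r)\le1\}$. If $k>k(R)$, then $Y(k/4,R)\le c$. By \eqref{eq:level} at the levels $k/4$ and $k/2$ and the inequalities of H\"older and Chebyshev,
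\[
Y(k/2,r)\le c(R-r)^{-qn'/\chi}k^{-\gamma(1-1/\chi)} .
\]
Hence $k(r)\le\frac12k(R)+c(R-r)^{-c}$, and Lemma~\ref{lem:iter}(a) gives $k(7/8)\le c$. Now \eqref{eq:level} implies \eqref{eq:ap1}, provided $(i_G-1-\epsilon)n'\ge\gamma'$.

\textbf{Step 3. High levels.} By Step~2, $Y(k,7/8)\le ck^{1-i_G}$ for large $k$. Let
\[
Y_j=Y\big(\tfrac L2(1-2^{-j-1}),\tfrac34+2^{-j-3}\big).
\]
Then $Y_0\le cL^{1-i_G}$, and $Y_{j+1}\le(c2^{j(q+2)}(Y_j+\delta))^{n'}$ by \eqref{eq:level}. Let $\bar Y_j(\delta)$ solve these relations with equality. By Lemma~\ref{lem:iter}(b) we can fix $L$ so that $\bar Y_j(0)\to0$. Each $\bar Y_j$ is continuous in $\delta$, so the bound $Y(L/2,3/4)\le\inf_j\bar Y_j(\delta)$ tends to $0$ with $\delta$. Together with \eqref{eq:level} at the levels $L/2$ and $L$, this gives \eqref{eq:ap2}. Finally, \eqref{eq:ap3} follows from \eqref{eq:level} for $u-y$, where $|y|=5L$, at the levels $L$ and $2L$.
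\end{proof}

For $\delta=0$, \eqref{eq:ap2} and scaling show that $\opA$-harmonic maps satisfy
\begin{equation}\label{eq:sup}
\sup_B|v-y|\le c\fint_{2B}|v-y|\,dx\qquad\text{for all }y\in\R^m .
\end{equation}

\section{Properties of $\opA$-harmonic maps}\label{sec:harm}

\subsection{A De Giorgi lemma for caps}
In this subsection and the next we assume (i). It is equivalent to
\[
\vk:=\max\Big\{\frac{2-p_0}{p_0},\frac{q-2}q\Big\}\le\frac1{n-1}.
\]
Note that always $\vk<1$. Let $v\in W^{1,G}(B_2,\R^m)$ be bounded and $\opA$-harmonic. Let $\cK$ be the closed convex hull of its essential range and let $h(e)=\max_{y\in\cK}e\cdot y$. For $|e|\le1$, $k>0$ and $N\ge1$ we define the cap
\[
C(e,k)=\{y\in\cK:h(e)-e\cdot y\le k\}
\]
and the quantities
\[
H=\frac1k\Big(|D(e\cdot v)|+\frac{|Dv|}N\Big),\qquad\cM(e,k,N)=\int_{B_2\cap\{v\in C(e,k)\}}\psi_N(H)\,dx .
\]
Here $\psi(t)=\min\{t,1/t\}^{\gamma_0}$ and $\psi_N(t)=\psi(t)+\psi(N^{-\vk}t)$. Let $A=B_1\setminus B_{1/2}$.

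\begin{lem}\label{lem:cap}
There is $c_0=c_0(\data)>0$ such that if
\[
\diam C(e,k)\le Nk,\qquad|A\cap\{v\in C(e,k)\}|\le\tfrac12|A|,\qquad\cM(e,k,N)\le\frac{c_0}N,
\]
then $e\cdot v\le h(e)-k/8$ a.e.\ in $B_{1/2}$.
\end{lem}

\begin{proof}
\textbf{Step 1. Normalization.} By scaling, let $k=1$. Multiply $G$ by a constant so that the maximum of $G(t)/t^2$ on $[\frac12,N]$ equals $1$, and let $t_*$ be a maximum point. Put $w=a\,g(|Dv|)/|Dv|$ and $d=N^{-\vk}$. By (i), $1/N\le d^{n-1}$.

We have $|Dv|/H\in[\frac12,N]$, and so $|Dv|/t_*\in[\frac H{2N},2NH]$. Therefore
\begin{equation}\label{eq:w}
wH\lesssim\max\{H^{p_0-1},H^{q-1}\},\qquad wH^2\gtrsim\min\{N^{p_0-2}H^{p_0},N^{2-q}H^q\}.
\end{equation}
The last minimum is at least $\min\{(dH)^{p_0},(dH)^q\}$. In particular,
\begin{equation}\label{eq:dH}
dH\le\psi(dH)+c\,wH^2\le1+c\,wH^2 .
\end{equation}

\textbf{Step 2. Energy estimate.} Fix $y_0\in C(e,1)$. Where $v\in C(e,1)$ set
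\[
f=\Big(\frac12-h(e)+e\cdot v+\frac{|v-y_0|^2}{4N^2}\Big)_+,
\]
and set $f=0$ elsewhere. This is a Lipschitz function of $v$, because the formula gives $0$ when $\frac34\le h(e)-e\cdot v\le1$. We have $f\le\frac34$. On $\{f>0\}$ we have $|Df-D(e\cdot v)|\le|Dv|/(2N)$, so $|Df|\le H$ and $|Df|^2+|Dv|^2/N^2\approx H^2$.

Let $l\ge0$ and let $\eta\ge0$ be a cutoff function. Testing with $\eta(f-l)_+\big(e+\frac{v-y_0}{2N^2}\big)$ gives
\[
\int_{\{f>l\}}\eta w\Big(|Df|^2+(f-l)\frac{|Dv|^2}{2N^2}\Big)dx=-\int(f-l)_+w\,Df\cdot D\eta\,dx .
\]
Consequently
\begin{equation}\label{eq:cacc}
\int\eta(f-l)_+wH^2dx\le c\int(f-l)_+wH|D\eta|\,dx .
\end{equation}
Take $l=0$ and $\eta=\zeta^{q+1}$, where $\zeta$ is a cutoff between $B_1$ and $B_2$. The part of the right-hand side where $\zeta H$ exceeds a large constant is absorbed. On the remaining part $\zeta^qwH\lesssim\psi(H)$ by \eqref{eq:w}. With \eqref{eq:dH} we obtain
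\begin{equation}\label{eq:start}
\int_{B_1\cap\{f>1/8\}}(wH^2+dH)\,dx\le c\,\cM(e,1,N)\le c\,c_0d^{n-1}.
\end{equation}

\textbf{Step 3. Iteration on spheres.} Write $S_r=\partial B_r$ and
\[
[\varphi]_{r,l}=d^{1-n}\int_{S_r\cap\{f>l\}}\varphi\,d\mathcal H^{n-1}.
\]
By the second hypothesis, the radii $r\in(\frac12,1)$ for which $f$ vanishes on at least a quarter of $S_r$ form a set of measure at least $c(n)>0$. For almost all of them and $0<l<l'$, the Sobolev inequality in $W^{1,1}(S_r)$ gives
\[
[1]_{r,l'}=0\qquad\text{or}\qquad[1]_{r,l'}^{\frac{n-2}{n-1}}\le Q:=\frac{c}{l'-l}[dH]_{r,l}.
\]
Thus, for every $n\ge2$,
\begin{equation}\label{eq:iso}
[1]_{r,l'}\le Q^{1+1/n}\qquad\text{if }Q<1 .
\end{equation}
Let $l_j=\frac38-2^{-j-3}$. If $c_0$ is small, \eqref{eq:start} and \eqref{eq:iso} provide a set $X_0$ of such radii, with $|X_0|\ge c(n)$, on which $[1+wH^2]_{r,l_0}\le Y_0:=c\,c_0$.

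Suppose that $[1+wH^2]_{r,l_{2j}}\le Y_j$ on a set $X_j\subset X_0$ and that $4^jY_j$ is small. By \eqref{eq:dH} and \eqref{eq:iso}, $[1]_{r,l_{2j+1}}\le c8^jY_j^{1+1/n}$ on $X_j$. By \eqref{eq:w}, $wH\le c\lambda^{q-1}+wH^2/\lambda$ for $\lambda\ge1$. Choosing $\lambda=Y_j^{-\theta}$ with $\theta=\frac1{nq}$, we get $[wH]_{r,l_{2j+1}}\le c8^jY_j^{1+\theta}$ on $X_j$. Let $\eta$ in \eqref{eq:cacc} tend to the indicator of $B_r$. Then, for a.e.\ $r\in X_j$,
\[
d^{1-n}\int_{B_r\cap\{f>l_{2j+2}\}}wH^2dx\le c\,32^jY_j^{1+\theta}.
\]
By Chebyshev's inequality there is $X_{j+1}\subset X_j$ with $|X_j\setminus X_{j+1}|\le2^{-j-2}|X_0|$ on which
\[
[1+wH^2]_{r,l_{2j+2}}\le Y_{j+1}:=c\,64^jY_j^{1+\theta}.
\]
For small $c_0$, Lemma~\ref{lem:iter}(b) shows that the induction continues and $Y_j\to0$.

The set $\bigcap_jX_j$ has positive measure, and $f\le\frac38$ on $S_r$ for $r$ in this set. By \eqref{eq:cacc}, $(f-\frac38)_+$ is then constant in $B_r$, hence zero. This gives the claim.
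\end{proof}

\subsection{Proof of Theorem~\ref{theo:holder}}
By \eqref{eq:sup} and scaling we may work in the above setting, with $\diam\cK=1$. It suffices to show that Lemma~\ref{lem:cap} applies to some $e$ and $N$ and some $k\ge k_*=k_*(\data)>0$.

Indeed, let $\tilde h$ be the support function corresponding to $B_{1/2}$, and translate so that $0\in\cK$. Then $h-\tilde h$ is nonnegative, $2$-Lipschitz, and at least $k_*/8$ at $e$. Since $\int_{|e|\le1}h\,de\approx\diam\cK$, we get $\int_{|e|\le1}\tilde h\,de\le(1-c)\int_{|e|\le1}h\,de$ with $c=c(\data)>0$. Iterating this inequality proves the theorem.

Let $\cE$ be the set of $e$ with $|e|\le1$ and $|A\cap\{v\in C(e,\frac18)\}|\le\frac12|A|$. If $h(e)+h(-e)\ge\frac12$, the caps $C(\pm e,\frac18)$ are disjoint, so $e\in\cE$ or $-e\in\cE$. Hence $|\cE|\ge c(m)>0$. Put $\Delta(e,k)=\diam C(e,k)$. By convexity, $\Delta(e,k)/k$ is continuous and nonincreasing in $k$.

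Let $k_N=2^{-c_1N}$, with $c_1$ chosen below. Fix a large $N$ and suppose that
\begin{equation}\label{eq:contra}
\cM(e,k,N)>\frac{c_0}N\quad\text{whenever }e\in\cE,\ k_N\le k\le\tfrac18,\ \Delta(e,k)\le Nk .
\end{equation}
We shall deduce that, with $\sigma=(1-\vk)/2$ and $c_*=c_*(\data)>0$,
\begin{equation}\label{eq:window}
|\{x\in B_2:\ k_N/N<|Dv|<N^{-\sigma}\}|\ge c_* .
\end{equation}
This will finish the proof. Choose $N_1<\dots<N_J$ with $J>|B_2|/c_*$, depending only on $\data$, for which the intervals in \eqref{eq:window} are disjoint. Then \eqref{eq:contra} fails for one of them, and we can take $k_*=k_{N_J}$.

\textbf{Step 1. Choice of the caps.} We have $\sum_{j\in\Z}\psi_N(2^jt)\le c$ for all $t$ and $N$, so $\sum_j\cM(e,2^{-j},N)\le c$. If $c_1$ is large, \eqref{eq:contra} therefore forces $\Delta(e,k_N)>Nk_N$ for all $e\in\cE$.

On the other hand, for $y,y'\in C(e,k)$, a coordinate vector $e_i$ and $s\in(0,1]$,
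\[
h(e+se_i)+h(e-se_i)-2h(e)\ge s(y-y')\cdot e_i-2k .
\]
The left-hand side is nonnegative, and its integral against a fixed smooth cutoff in $e$ is $O(s^2)$. Taking $s=\sqrt k$ gives $\int_{|e|\le1}\Delta(e,k)\,de\le c\sqrt k$. Hence, for $k=c_2N^{-2}$ with $c_2$ large, $\Delta(e,k)\le Nk$ on a set $\cE_N\subset\cE$ with $|\cE_N|\ge\frac12|\cE|$. For $e\in\cE_N$ let $k(e)$ be the smallest solution of
\[
\Delta(e,k(e))=Nk(e),\qquad k_N\le k(e)\le c_2N^{-2}.
\]
Let $H(x,e)$ be the function $H$ for $k=k(e)$.

\textbf{Step 2. Overlap of the caps.} Fix $t>0$ and a point $x$ with $\xi=Dv(x)\ne0$, and let $y=v(x)$. We claim that
\begin{equation}\label{eq:count}
|\{e\in\cE_N:\ y\in C(e,k(e)),\ t\le H(x,e)<2t\}|\le c/N .
\end{equation}
Put $s=20\sqrt n/N$, $\ell(e)=\max_i|e\cdot\partial_iv(x)|$ and $\varphi(e)=h(e)-e\cdot y$. The vectors with $\ell(e)\le s|\xi|$ lie in a slab of width $2\sqrt ns$ and may be discarded. For any other $e$ in \eqref{eq:count}, and $k=k(e)$, we have $\ell(e)\le kH(x,e)\le2\sqrt n\,\ell(e)$. Since $\varphi(e)\le k$, the vector $e$ belongs to
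\[
Z=\{e'\in\R^m:\ t\varphi(e')\le2\sqrt n\,\ell(e')\}.
\]
As $\varphi$ is convex, $Z$ is a union of $2n$ convex sets.

Choose $y'\in C(e,k)$ with $|y'-y|\ge Nk/2$, and let $e'=e+s\frac{y'-y}{|y'-y|}$. Then
\[
\varphi(e')\ge e'\cdot(y'-y)\ge-k+10\sqrt n\,k>8\sqrt n\,k,\qquad\ell(e')\le2\ell(e)\le4tk .
\]
Thus $e'\notin Z$, and $e$ lies within distance $s$ of the boundary of one of the $2n$ convex sets. Inside the unit ball such points have measure at most $cs$. This proves \eqref{eq:count}.

\textbf{Step 3. Averaging.} Let $I(x)$ be the integral of $\psi_N(H(x,e))$ over those $e\in\cE_N$ for which $v(x)\in C(e,k(e))$. Summing \eqref{eq:count} over dyadic $t$ gives $I(x)\le c/N$.

If $|Dv(x)|\le k_N/N$, then $H\le2/N$. If $|Dv(x)|\ge N^{-\sigma}$, then $H\ge N|Dv(x)|/c_2$, so $N^{-\vk}H\ge N^\sigma/c_2$. In both cases only a tail of the dyadic sum occurs, and $I(x)\le cN^{-1-\sigma\gamma_0}$. By \eqref{eq:contra} and Fubini's theorem, $\int_{B_2}I\,dx\ge c_0|\cE_N|/N$. For large $N$ these bounds imply \eqref{eq:window}.\qed

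\subsection{Decay of the excess}

\begin{prop}\label{prop:decay}
For all $M,\theta>0$ there are $\sigma\in(0,\frac18)$ and $\delta_0>0$, depending only on $\data,M,\theta$, with the following property. Let $g(1)=1$ and assume {\rm(i)}, or {\rm(ii)}, or $\fint_{B_1}|a-(a)_{B_1}|\,dx\le\delta_0$. If $v$ is $\opA$-harmonic in $B_{1/2}$ and $\int_{B_{1/2}}G(|Dv|)\,dx\le M$, then $\fint_{B_\sigma}|v-(v)_{B_\sigma}|\,dx\le\theta$.
\end{prop}

\begin{proof}
In case (i), $v$ has a bounded H\"older seminorm on $B_{1/8}$ by Poincar\'e's inequality, \eqref{eq:sup} and Theorem~\ref{theo:holder}. In case (ii) the same follows from Lemma~\ref{lem:known} and Morrey's embedding.

In the last case let $v_0$ minimize $\int G(|Dv_0|)\,dx$ in $v+W^{1,G}_0(B_{1/4})$. By Lemma~\ref{lem:known}, $|Dv_0|\le c(M)$ in $B_{1/8}$. Test both systems with $v-v_0$. By \eqref{eq:young} and \eqref{eq:mono}, for every $\ve>0$,
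\[
\int_{B_{1/4}}G(|Dv-Dv_0|)\,dx\le\ve M+c(\ve)\int_{B_{1/4}}|a-(a)_{B_1}|G(|Dv|)\,dx .
\]
By Lemma~\ref{lem:known} the last integral tends to $0$ with $\delta_0$. It remains to choose first $\sigma$ and then $\delta_0$.
\end{proof}

\section{Measure data $\opA$-harmonic approximation}\label{sec:approx}

The next theorem plays the role of \cite[Theorem~4.1]{KuMi} and \cite[Theorem~4.1]{CYZG}. It needs none of the conditions (i)--(iii).

\begin{theo}\label{theo:approx}
Assume {\bf(A-vect)} and $g(1)=1$. There is $M=M(\data)$, and for every $\ve>0$ there is $\delta=\delta(\data,\ve)\in(0,1]$, with the following property. Let $u\in W^{1,G}(B_1,\R^m)$ be a weak solution with $\mu\in L^1$, $|\mu|(B_1)\le\delta$ and $\fint_{B_1}|u|^{\gamma_0}dx\le1$. Then there is an $\opA$-harmonic map $v$ in $B_{1/2}$ with
\[
\int_{B_{1/2}}G(|Dv|)\,dx\le M,\qquad\int_{B_{1/2}}|u-v|^{\gamma_0}dx\le\ve .
\]
\end{theo}

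\begin{proof}
All integrals are over subsets of $B_{1/2}$. Take $L$ from Lemma~\ref{lem:apriori} and put
\[
\chi=\min\{1,(2-|u|/L)_+\},\qquad\tilde u=\chi u,\qquad S=\{L<|u|<2L\}.
\]
By \eqref{eq:ap3}, $\int G(|D\tilde u|)\,dx\le c$. Let $v$ be the minimizer of $\int aG(|Dv|)\,dx$ in $\tilde u+W^{1,G}_0(B_{1/2})$. It satisfies the energy bound. Also $|v|\le2L$, since the projection onto $\{|y|\le2L\}$ does not increase the energy and the minimizer is unique.

Testing the system for $u$ with the bounded map $\chi(\tilde u-v)$ gives
\[
\int\chi\opA(x,Du):D(\tilde u-v)\,dx\le c\delta+c\int_SG(|Du|)\,dx .
\]
The difference $\chi\opA(x,Du)-\opA(x,D\tilde u)$ vanishes a.e.\ outside $S$ and is bounded by $cg(|Du|)$ on $S$. By the system for $v$, \eqref{eq:young}, \eqref{eq:mono} and \eqref{eq:ap2}, for every $\theta>0$,
\[
\int G(|D\tilde u-Dv|)\,dx\le\theta+c(\theta)\big(\delta+\omega(\delta)\big).
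\]
Hence $\int|\tilde u-v|\,dx$ is small when $\delta$ is small. Finally, $\int|u-\tilde u|^{\gamma_0}dx\le\omega(\delta)$ by \eqref{eq:ap2}.
\end{proof}

\section{Proof of Wolff potential estimates}\label{sec:proof}

\subsection{Estimates on concentric balls}
For balls centered at $x_0$ put
\[
E(\vr)=\min_{y\in\R^m}\Big(\fint_{B_\vr}|u-y|^{\gamma_0}dx\Big)^{1/\gamma_0},\qquad\sm(\vr)=\vr\,g^{-1}\Big(\frac{|\mu|(\overline{B_\vr})}{\vr^{n-1}}\Big).
\]
We fix $\sigma$ and $\delta_0$ from Proposition~\ref{prop:decay}, for $\theta=\frac14$ and $M$ from Theorem~\ref{theo:approx}.

\begin{lem}\label{lem:step}
Let $u$ be a SOLA and assume one of {\rm(i)--(iii)}. For $\vr\le r$, $y\in\R^m$, $\gamma>0$ and $0<\gamma'<n'(i_G-1)$ we have
\begin{gather}
E(\sigma\vr)\le\tfrac12E(\vr)+c\,\sm(\vr),\label{eq:step}\\
\Big(\fint_{B_{\vr/2}}|u-y|^{\gamma'}dx\Big)^{1/\gamma'}\le c(\gamma,\gamma')\bigg(\Big(\fint_{B_\vr}|u-y|^\gamma dx\Big)^{1/\gamma}+\sm(\vr)\bigg).\label{eq:rh}
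\end{gather}
\end{lem}

\begin{proof}
First let $u$ be a weak solution with $\mu\in L^1_{loc}$. Then \eqref{eq:rh} is \eqref{eq:ap1} after scaling. For \eqref{eq:step}, take $\delta$ from Theorem~\ref{theo:approx} with $\ve=(2^{-\gamma_0}-4^{-\gamma_0})|B_\sigma|$. Apply \eqref{eq:scale} on $B_\vr$, with $y$ attaining $E(\vr)$ and
\[
\lambda=\frac{E(\vr)}\vr+g^{-1}\Big(\frac{|\mu|(B_\vr)}{\delta\vr^{n-1}}\Big).
\]
We may assume $\lambda>0$. Theorem~\ref{theo:approx} and Proposition~\ref{prop:decay} give a map $v$ with
\[
\fint_{B_\sigma}|\bar u-(v)_{B_\sigma}|^{\gamma_0}dx\le\frac\ve{|B_\sigma|}+4^{-\gamma_0}=2^{-\gamma_0}.
\]
Thus $E(\sigma\vr)\le\lambda\vr/2$, which is \eqref{eq:step}.

For a SOLA, \eqref{eq:rh} shows that the approximating maps are bounded in $L^{\gamma'}_{loc}$ for all $\gamma'<n'(i_G-1)$. Hence they converge in all these spaces, and both inequalities pass to the limit. Larger values of $\gamma$ are covered by H\"older's inequality.
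\end{proof}

\subsection{Proofs of Theorem~\ref{theo:main} and Corollary~\ref{coro}}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $r_j=\sigma^jr/4$ and let $y_j$ attain $E(r_j)$. Since $\sm(\vr)\le c\int_\vr^{2\vr}g^{-1}(s^{1-n}|\mu|(B_s))\,ds$, we have
\[
\sm(r/2)+\sum_j\sm(r_j)\le c\,\cW^\mu_G(x_0,r).
\]
Summing \eqref{eq:step} gives $\sum_jE(r_j)\le2E(r_0)+c\,\cW^\mu_G(x_0,r)$. As $|y_{j+1}-y_j|\le cE(r_j)$, the vectors $y_j$ converge to a limit $u(x_0)$, and
\[
|u(x_0)-y|\le c\Big(\fint_{B_{r/4}}|u-y|^{\gamma_0}dx\Big)^{1/\gamma_0}+c\,\cW^\mu_G(x_0,r).
\]
By \eqref{eq:rh} with $\vr=r/2$ this is \eqref{eq:wolff}. Since $E(r_j)\to0$, we have \eqref{eq:leb} for $\gamma=\gamma_0$. The other exponents follow from \eqref{eq:rh}, because $\sm(\vr)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Iterating \eqref{eq:step} gives, with $\sigma^\alpha=\frac12$,
\[
E(\vr)\le c(\vr/r)^\alpha E(r)+c\sup_{s\le r}\sm(s).
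\]
Together with \eqref{eq:rh} this proves (a). In case (b) it shows that $E(\vr)\to0$ locally uniformly in $x_0$. In case (c) it shows that $E$ is locally bounded, and then, with $r=\sqrt\vr$, that $E$ decays like a power of $\vr$. If $|x_1-x_0|=\vr$, we apply \eqref{eq:wolff} at both points with $y$ attaining $E(2\vr)$ and obtain
\[
|u(x_1)-u(x_0)|\le c\big(E(2\vr)+\cW^\mu_G(x_0,2\vr)+\cW^\mu_G(x_1,\vr)\big).
\]
This proves (b) and (c).
\end{proof}

\section{Proof of sharpness}\label{sec:sharp}

We prove Theorem~\ref{theo:counter}. Its hypotheses force $n\ge3$ and $p<n$. We take $m=2$, since zero components can be added. In Section~\ref{ssec:explicit} we write down an explicit solution of a linear system $-\dv(Du\,\sB)=\mu$ with a very anisotropic matrix field $\sB$. The first two subsections show how to turn it into a solution of \eqref{eq:main}.

\subsection{Laminates}
A \emph{state} is a pair $(\xi,\sB)$, where $\xi\in\R^{2\times n}$ has rank $2$ and $\sB\in\R^{n\times n}$ is symmetric and positive definite. Its flux is $F=\xi\sB$, so $F\xi^T$ is symmetric. We shall use the following converse.
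\begin{itemize}
\item[($*$)] If $(\tilde\xi,\tilde F)$ is close to $(\xi,\xi\sB)$ and $\tilde F\tilde\xi^T$ is symmetric, then $\tilde F$ is the flux of a state $(\tilde\xi,\tilde\sB)$ close to $(\xi,\sB)$.
\end{itemize}
Indeed, let $E=\tilde F-\tilde\xi\sB$ and $R=\tilde\xi^T(\tilde\xi\tilde\xi^T)^{-1}$, and take $\tilde\sB=\sB+RE+E^TR^T-RE\tilde\xi^TR^T$.

A \emph{replacement} of a state in a bounded open set $O$ consists of a Lipschitz map $u$ and a bounded divergence-free field $F$ on $\R^n$ such that $(u,F)=(\xi x,\xi\sB)$ outside $O$. Integration by parts gives
\begin{equation}\label{eq:energy}
\int_OF:Du\,dx=|O|\,\xi\sB:\xi .
\end{equation}
By scaling and Vitali's theorem, a replacement in one polytope yields one in any $O$, with the same values of $(Du,F)$ and with $\sup|u-\xi x|$ as small as we wish. Put
\[
\cU_\Lambda=\{(\xi,\sB):\ \Lambda^{-1}I<|\xi|^{2-p}\sB<\Lambda I\}.
\]
Call a replacement \emph{simple} if, up to a null set, $O$ splits into finitely many open sets on each of which $(Du,F)$ is the gradient and flux of a single state from $\cU_\Lambda$. Let $\cU_\Lambda^*$ be the interior of the set of states that have a simple replacement in a cube. Clearly $\cU_\Lambda\subset\cU_\Lambda^*$.

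The set $\cU_\Lambda^*$ is invariant under rotations and under the scaling
\begin{equation}\label{eq:hom}
(\xi,\sB)\mapsto(\tau\xi,\tau^{p-2}\sB),\qquad\tau>0 .
\end{equation}
A \emph{bounded change of frame} is a map $(\xi,\sB)\mapsto(\xi P^{-1},\lambda P\sB P^T)$ with $P^{\pm1}$ and $\lambda^{\pm1}>0$ bounded. It sends $\cU_\Lambda^*$ into $\cU^*_{c\Lambda}$.

Given an orthonormal frame and one of its vectors, say $e_n$, called the normal, we parametrize states by $(\xi',j;r,v,\sB')$ through
\[
\sB\eta\cdot\eta=\frac1r(\eta_n+v\cdot\eta')^2+\sB'\eta'\cdot\eta',\qquad\xi=(\xi',\,rj-\xi'v).
\]
Here $j\in\R^2$, $r>0$, $v\in\R^{n-1}$ and $\sB'>0$. The flux is $(\xi'\sB'+j\otimes v,\,j)$. For fixed $(\xi',j)$, both $\xi$ and the flux are affine in $(r,v,\sB')$, and the rank of $\xi$ is constant.

\begin{lem}\label{lem:split}
Let two states in $\cU_\Lambda^*$ have the same $(\xi',j)$. Then the state obtained by averaging their parameters $(r,v,\sB')$ belongs to $\cU_\Lambda^*$.
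\end{lem}

\begin{proof}
The hypothesis persists under small changes of the averaged state $(\xi,\sB)$ and of the frame. So it suffices to find a simple replacement of this state, and we may assume that $e_n$ and the rows $\xi_1,\xi_2$ are linearly independent.

The two given states have gradients $\xi\pm b\otimes e_n$ and fluxes $F\pm\dot F$, where $\dot Fe_n=0$. We look for antisymmetric matrices $\Omega_1,\Omega_2$ such that
\[
\Omega_ie_n=\dot F_i,\qquad\Omega_1\xi_2-\Omega_2\xi_1=b_2F_1-b_1F_2 .
\]
The second equation says precisely that, for all $z\in\R^n$,
\begin{equation}\label{eq:sym}
(F_1+\Omega_1z)\cdot(\xi_2+b_2z)=(F_2+\Omega_2z)\cdot(\xi_1+b_1z).
\end{equation}
Complete $e_n,\xi_1,\xi_2$ to a basis by vectors $\eta_k$, and view $\Omega_i$ as alternating forms. The first equation fixes their entries involving $e_n$. The product of the second equation with $e_n$ is \eqref{eq:sym} for $z=e_n$, which holds by assumption. Its products with $\xi_1$, $\xi_2$ and $\eta_k$ are satisfied by choosing the free entries $\xi_1\cdot\Omega_1\xi_2$, $\xi_2\cdot\Omega_2\xi_1$ and $\eta_k\cdot\Omega_1\xi_2$.

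Let $\phi=(1-|x_n|-\ve\sum_{k<n}|x_k|)_+$. The map $\xi x+b\phi$ and the field with rows $F_i+\Omega_iD\phi$ form a replacement in $\{\phi>0\}$. There $D\phi$ takes finitely many values, all close to $\pm e_n$. By \eqref{eq:sym} and ($*$), for small $\ve$ they correspond to states in $\cU_\Lambda^*$. We insert simple replacements of these states.
\end{proof}

\begin{lem}\label{lem:stair}
Let $M\ge1$ and $C>0$. The following states belong to $\cU_\Lambda^*$, with $\Lambda=\Lambda(n,p,\vt,C)$ independent of $M$.
\begin{itemize}
\item[(a)] For $p<2$ and $\vt>\frac1{2-p}$: $\sB=\diag(1,\dots,1,M)$, $|\xi'|=1$ and $|\xi e_n|\le CM^{-\vt}$.
\item[(b)] For $p>4$ and $\vt>\frac2{p-4}$: $\sB=\diag(1,\dots,1,1/M)$, $|\xi e_1|=1$ and $|\xi e_i|\le CM^{-\vt}$ for $i\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
We fix a large $R$. States with $M$ bounded in terms of $R$ lie in $\cU_\Lambda$. For larger $M$ we split the state, as in Lemma~\ref{lem:split}, into states of $\cU_\Lambda$ and states of the same type with $1\le M'\le M/2$. The claim then follows by induction.

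(a) We split successively with the normals $e_1,\dots,e_{n-1}$, keeping $v=0$. Let $\diag(b_1,\dots,b_n)$ be the current matrix, and let $i^+$ be the cyclic successor of $i$ in $\{1,\dots,n-1\}$. With the normal $e_i$, replace $(r,b_{i^+},b_n)$ by the two triples
\[
\big((2-\tfrac1R)r,\ (2-R^{1-p})b_{i^+},\ 1\big)\qquad\text{and}\qquad\big(\tfrac rR,\ R^{1-p}b_{i^+},\ 2b_n-1\big).
\]
The first state lies in $\cU_\Lambda$ with $\Lambda=\Lambda(R,C)$. We continue with the second, in which $\xi e_i$ is divided by $R$ and $b_i$ is multiplied by $R$.

After $n-1$ steps, $\xi'$ has become $\xi'/R$, all $b_i$ with $i<n$ equal $R^{2-p}$, and $M\le b_n\le2^{n-1}M$. Scaling \eqref{eq:hom} with $\tau=R$ gives the state $\big((\xi',R\xi e_n),\diag(1,\dots,1,M')\big)$ with $R^{p-2}M\le M'\le2^{n-1}R^{p-2}M$. It is of the same type if $R(2^{n-1}R^{p-2})^\vt\le1$, which holds for large $R$.

(b) First split with the normal $e_1$, replacing $v=0$ by $v=\mp Re_n$. The two signs are symmetric, so consider $v=-Re_n$. The new state $(\bar\xi,\bar\sB)$ has $\bar\xi e_1=\xi e_1+R\xi e_n$, its other columns are unchanged, and
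\[
\bar\sB\eta\cdot\eta=(\eta_1-R\eta_n)^2+\sum_{1<i<n}\eta_i^2+\frac{\eta_n^2}M .
\]
Let $\vr=\sqrt{1+R^2}$ and rotate $e_1,e_n$ to $\bar e_1=(e_1-Re_n)/\vr$ and $\bar e_n=(Re_1+e_n)/\vr$. With the normal $\bar e_n$ the parameters are
\[
r=M\vr^2,\quad v=-R\bar e_1,\quad\sB'=\diag(\vr^2,1,\dots,1),\quad\bar\xi\bar e_1=\frac{\xi e_1}\vr,\quad rj=\vr\,\xi e_n .
\]
Split $(r,v,\sB')$ into $(1,\,2v,\,2\sB'-\vr^{2-p}I)$ and $(2r-1,\,0,\,\vr^{2-p}I)$. The first state lies in $\cU_\Lambda$ with $\Lambda=\Lambda(R,C)$.

After scaling with $\tau=\vr$, the second state has the matrix $\diag(1,\dots,1,1/M')$ with $\vr^{4-p}M\le M'\le2\vr^{4-p}M$. Its first column has length $1$ and the others have length at most $2\vr^2CM^{-\vt}$. It is of the same type if $2\vr^2(2\vr^{4-p})^\vt\le1$, which holds for large $R$.
\end{proof}

\subsection{Passing to a scalar coefficient}

\begin{lem}\label{lem:scalar}
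Every state in $\cU_\Lambda$ has a replacement in a cube $O$ such that $F=a|Du|^{p-2}Du$ a.e.\ in $O$, where $c^{-1}\le a\le c$ and $c=c(n,p,\Lambda)$.
\end{lem}

\begin{proof}
By \eqref{eq:hom} let $|\xi|=1$. Put
\[
C=2\Lambda\sB-I,\qquad P_0=C^{-1},\qquad\lambda=\frac1{2\Lambda^2},\qquad T=1+\tr P_0 .
\]
Then $P_0$ lies in the bounded open convex set $\mathcal C$ of symmetric matrices with $P>\lambda I$ and $\tr P<T$. For $\psi\in W^{2,\infty}(\R^n)$ vanishing outside $O$ put $P=P_0+D^2\psi$ and
\[
u=\xi(x+CD\psi),\qquad F=\xi\sB+\frac{\xi C(D^2\psi-\Delta\psi\,I)}{2\Lambda}=\frac{\xi C\big(P+(T-\tr P)I\big)}{2\Lambda}.
\]
This is a replacement, and $Du=\xi CP$. If $P\in\overline{\mathcal C}$, then $|Du|\approx1$. If in addition $\tr P=T$ or $P=\lambda I$, then $F=wDu$ with a scalar $w\approx1$. So we need $\psi$ such that, a.e.\ in $O$, $P\in\overline{\mathcal C}$ and
\[
\kappa(P):=\min\{\tr P-n\lambda,\ T-\tr P\}=0 .
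\]

Let $X_0$ be the set of $\psi\in C_c^\infty(O)$ with $P\in\mathcal C$ everywhere. Its weak closure $X$ in $W^{2,2}$ is compact and metrizable. The functional $J(\psi)=\int|D^2\psi|^2dx$ is lower semicontinuous on $X$, so it has a point of continuity $\psi$. Take $\psi_k\in X_0$ converging to $\psi$ weakly, and hence strongly, with matrices $P_k$.

If $P\in\mathcal C$ and $\nu$ is a unit eigenvector for its largest eigenvalue, then $P+s\nu\otimes\nu\in\mathcal C$ for $|s|\le\kappa(P)/(2n)$. On small cubes we add to $\psi_k$ cut-off waves $s\ell^{-2}\sin(\ell x\cdot\nu)$ with $\ell$ large. This gives $\psi_k'\in X_0$ with $\psi_k'\rightharpoonup\psi$ and
\[
J(\psi_k')\ge J(\psi_k)+c\int_O\kappa(P_k)^2dx .
\]
By continuity of $J$ at $\psi$, we conclude that $\kappa(P)=0$ a.e.
\end{proof}

\begin{prop}\label{prop:real}
Let $u\in W^{1,p}(B_1,\R^2)$ and $F\in L^{p'}(B_1)$, and let $\mu=-\dv F$ be a bounded measure. Suppose that, on an open set of full measure, $F=Du\,\sB$ with $u,\sB$ smooth and $(Du,\sB)\in\cU_\Lambda^*$. Then there are $a$ as in {\bf(A-vect)} and $\tilde u\in W^{1,p}(B_1,\R^2)$ such that $\tilde\mu=-\dv(a|D\tilde u|^{p-2}D\tilde u)$ is a measure and
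\[
|\tilde u(x)-u(x)|\le|x|,\qquad|\tilde\mu|(B_r(0))\le|\mu|(B_{2r}(0)\cap B_1).
\]
\end{prop}

\begin{proof}
We first make the state piecewise constant. Since $Du$ has rank $2$, there are local charts $x=X(z)$ in which $u=(z_1,z_2)$. Cover $B_1$, up to a null set, by disjoint sets $X(Q)$, where the cubes $Q$ are compactly contained in such charts. We take the sets small compared with their distance to the origin.

In $Q=(0,s)^n$ consider the fields $\hat F_i=|\det DX|(DX)^{-1}F_i\circ X$, $i=1,2$, with components $\hat F_i^k$. Symmetry of $FDu^T$ means that $\hat F_1^2=\hat F_2^1$. Subtract $\big(\int_0^{z_n}\dv\hat F_i\,dz_n\big)e_n$ from $\hat F_i$ in $Q$. This change is uniformly small for small $s$. It moves the divergence from $Q$ to its top face and does not increase its mass.

The resulting divergence-free fields have the form $(\partial_nP_i,-\dv'P_i)$ with smooth $P_i:\overline Q\to\R^{n-1}$ and $P_1^2=P_2^1$. To see this, take $P_i^k=\int_0^{z_n}\hat F_i^k\,dz_n$ and add a suitable function of $z'$ to $P_i^i$. Approximate $X,P_1,P_2$ in $W^{1,\infty}(Q)$ by countably piecewise affine maps with the same boundary values, keeping $P_1^2=P_2^1$. The new chart is still bi-Lipschitz onto $X(Q)$. We use it to transport $(z_1,z_2)$ and the new fields back.

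This last operation changes neither the boundary values of $u$ nor the distribution $\dv F$. The new pair $(Du,F)$ is piecewise constant and close to the old one, and $FDu^T$ is symmetric. By ($*$), it comes from states in $\cU_\Lambda^*$.

In each piece we now insert a simple replacement and then the replacements of Lemma~\ref{lem:scalar}, all small in the supremum norm. They do not change the divergence. The final pair satisfies $\tilde F:D\tilde u\approx|D\tilde u|^p\approx|\tilde F|^{p'}$. By \eqref{eq:energy}, the countably many modifications therefore sum in $W_0^{1,p}\times L^{p'}$.
\end{proof}

\subsection{The explicit solution}\label{ssec:explicit}
Write points of $\mathbb S=\partial B_1$ as $y=(y',y'')\in\R^2\times\R^{n-2}$, and from now on let $\delta=|y''|$. The following lemma is proven in the Appendix.

\begin{lem}\label{lem:snow}
For a dense set of $\beta\in(0,\frac{n-2}{n-1})$ there is a homeomorphism $\Phi$ of $\mathbb S$ with the following properties. Its inverse is Lipschitz, and $\Phi(\{\delta=0\})$ is a null set. It is locally bi-Lipschitz on $\{\delta>0\}$. On an open set of full measure it is smooth and $|D\Phi\,v|\approx\delta^{-\beta}|v|$ for all tangent vectors $v$.
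\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:counter}]
\textbf{Step 1. Coordinates.} The hypotheses allow us to choose $\beta$ from Lemma~\ref{lem:snow}, and then $\alpha$, as follows:
\[
\beta>\frac{2(p-1)}p,\ \ \alpha=2\quad\text{if }p<2;\qquad\beta>\frac p{2p-4},\ \ \alpha=2\beta\quad\text{if }p>4 .
\]
In part (b) with $p>4$ they allow us to require also $\beta<\frac{n-4}{n+p-5}$. In all cases $1<\alpha\le2$ and $2\beta\le\alpha$. Put
\[
b=n-p>0,\qquad\nu=n-2-\beta(n-1)>0,\qquad\varsigma=\beta(p+1-n).
\]
For $\lambda\ge0$ we have $\int_{\{\delta<r\}}\delta^{\lambda-\beta(n-1)}dy\approx r^{\nu+\lambda}$.

We use the coordinates $x=e^t\Phi(y)$, $t<0$, and write $\nabla$ for the round gradient on $\mathbb S$. A quadratic form $\Sigma(f)$ in $(f_t,\nabla f)$ defines a matrix field $\sB$ by
\[
\sB Df\cdot Df\,dx=\Sigma(f)\,e^{bt}\delta^{-\beta(n-1)}dt\,dy .
\]
The Euclidean metric is comparable to $e^{2t}\mathfrak g$, where $\mathfrak g=dt^2+\delta^{-2\beta}|dy|^2$. Hence, up to \eqref{eq:hom} and a bounded change of frame, the state $(Du,\sB)$ is the pair $(du,\Sigma)$ written in a $\mathfrak g$-orthonormal frame.

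Let $\partial_\theta$ be the generator of rotations of $y'$. Let $\Pi$ be the orthogonal projection onto the tangent directions along which $y'$ is constant. Put
\[
U=e^{-\delta^\alpha}y',\qquad Z=-\delta\nabla\delta .
\]
Then $Zy'=\delta^2y'$ and $Z\delta=-\delta(1-\delta^2)$. Therefore
\[
\nabla U=e^{-\delta^\alpha}\big(\nabla y'+\alpha\delta^{\alpha-2}y'\otimes Z\big),\qquad ZU=\delta^\alpha\lambda_0U,
\]
where $\lambda_0=\delta^{2-\alpha}+\alpha(1-\delta^2)\in[1,3]$. For a function $\omega=\omega(\delta)$ we have on $\mathbb S$
\begin{equation}\label{eq:div}
\begin{aligned}
\dv(\omega\nabla y')&=-\big((n-1)\omega+\delta\omega'\big)y',\\
\dv(\omega y'\otimes Z)&=\big(((n+1)\delta^2-n+2)\omega-(1-\delta^2)\delta\omega'\big)y'.
\end{aligned}
\end{equation}

\textbf{Step 2. The linear system.} Let $\zeta\ge1$ be large and let $\ve\ge0$ be small depending on $\zeta$. Put $X=\zeta\partial_t+Z$ and $\delta_\ve=(2\zeta\ve)^{1/\alpha}$. Let $\rho(t)>0$ satisfy $\rho'=-\ve\rho$, and take
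\[
u=\rho\,U,\qquad\Sigma=\rho^{p-2}\Sigma_\ve .
\]
On $\{\delta>\delta_\ve\}$ we define, with a function $\kappa=\kappa(\delta)$ to be chosen,
\[
\Sigma_\ve(f)=\delta^{\beta(p-2)}\Big[f_t^2+\delta^{2\beta-\alpha}\big((Xf)^2+\delta^2|\nabla f|^2\big)+\delta^{2\beta}\big(\kappa f_\theta^2+|\Pi\nabla f|^2\big)\Big].
\]
On the core $\{\delta<\delta_\ve\}$, which is empty for $\ve=0$, we define
\[
\Sigma_\ve(f)=w\big(f_t^2+\delta^{2\beta}|\nabla f|^2\big),\qquad w=(\delta^\beta+\ve)^{p-2}.
\]

Outside the core, $Xu=\delta^\alpha\lambda_\ve u$ with $\lambda_\ve=\lambda_0-\zeta\ve\delta^{-\alpha}\in[\frac12,3]$. Also $\Pi\nabla U=0$. So there the flux of $u$ with respect to $dt\,dy$ is
\begin{equation}\label{eq:flux}
e^{bt}\rho^{p-1}\delta^\varsigma\Big[-\ve\delta^{-2\beta}U\otimes\partial_t+\lambda_\ve U\otimes(\zeta\partial_t+Z)+\delta^{2-\alpha}\nabla U+\kappa\,U_\theta\otimes\partial_\theta\Big].
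\end{equation}
We have $U_{\theta\theta}=-U$, $\ve\delta^{-2\beta}\le1$ and $|\delta\lambda_\ve'|\le c$. By \eqref{eq:div}, the divergence of \eqref{eq:flux} equals
\[
e^{bt}\rho^{p-1}\delta^\varsigma\big[(b-\ve(p-1))\zeta\lambda_\ve+\omega_\ve(\delta)-\kappa\big]U,
\]
where $\omega_\ve$ is smooth and bounded independently of $\zeta$ and $\ve$. We define $\kappa$ so that the bracket vanishes, and fix $\zeta$ so large that $1\le\kappa\le c$ for all small $\ve$. Thus $F=Du\,\sB$ is divergence-free on $\{\delta>\delta_\ve\}$.

\textbf{Step 3. The states lie in $\cU_\Lambda^*$, uniformly in $\ve$.} By \eqref{eq:hom} we may take $\rho=1$. The map $U$ has rank $2$ on $\{\delta>0\}$, and $|du|_{\mathfrak g}\approx\delta^\beta+\ve$. So the states in the core, and those with $\delta$ bounded away from $0$, belong to $\cU_\Lambda$. Let now $\delta>\delta_\ve$ be small. Then $|du|_{\mathfrak g}\approx\delta^\beta$, and we normalize by \eqref{eq:hom} with $\tau\approx\delta^{-\beta}$.

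If $p<2$, the bracket in $\Sigma_\ve$ is the sum of $\delta^{2\beta-2}(Xf)^2$ and a form comparable to $|df|_{\mathfrak g}^2$. Moreover $|X|_{\mathfrak g}\approx1$ and $|Xu|\lesssim\delta^2$. A bounded change of frame with $e_n$ parallel to $X$ leads to a state as in Lemma~\ref{lem:stair}(a), with
\[
M\approx\delta^{2\beta-2},\qquad|\xi e_n|\lesssim\delta^{2-\beta}\approx M^{-\vt},\qquad\vt=\frac{2-\beta}{2-2\beta}.
\]
The inequality $\vt>\frac1{2-p}$ is equivalent to $\beta>\frac{2(p-1)}p$.

If $p>4$, let $E$ be the $\mathfrak g$-unit vector along $\nabla\delta$ and let $d=\delta^{1-\beta}$. The bracket in $\Sigma_\ve$ is block diagonal. It is uniformly elliptic in the direction of $\partial_\theta$ and on the range of $\Pi$. The remaining block is
\[
f_t^2+\big(\zeta f_t-d\sqrt{1-\delta^2}\,Ef\big)^2+d^2(Ef)^2=(1+\zeta^2)(f_t-d_1Ef)^2+d_2^2(Ef)^2,
\]
with $|d_1|\le d$ and $d_2\approx d$. Moreover $|Eu|+|u_t|\lesssim\delta^{3\beta-1}$. A bounded change of frame with $e_1$ parallel to $\partial_\theta$ and $e_n$ parallel to $E$ leads to a state as in Lemma~\ref{lem:stair}(b), with
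\[
M\approx\delta^{2\beta-2},\qquad\max_{i\ge2}|\xi e_i|\lesssim\delta^{2\beta-1}\approx M^{-\vt},\qquad\vt=\frac{2\beta-1}{2-2\beta}.
\]
The inequality $\vt>\frac2{p-4}$ is equivalent to $\beta>\frac p{2p-4}$.

These normal forms also show that $|F|\lesssim|Du|^{p-1}$. For $p<2$ this uses $\vt>1$.

\textbf{Step 4. The singular set.} Since $\Phi^{-1}$ is Lipschitz, $u$ is locally Lipschitz away from the origin and $|Du|\lesssim\rho/|x|$. As $p<n$, for small $\ve$ we have $u\in W^{1,p}(B_1)$ and $F\in L^{p'}(B_1)$, and the origin does not contribute to $\dv F$.

Neither does the null set $\{\delta=0\}$. Indeed, multiply a test function by a cutoff in $\delta$ at scale $r$. The extra term is $O(r^{\nu+\beta p})$ if $\ve=0$, and $O(r^{\nu+2\beta+\alpha-2})$ if $\ve>0$. Both exponents are positive.

\textbf{Step 5. Proof of (a).} Take $\ve=0$ and $\rho=1$. Then $\dv F=0$ in $B_1$, and $u(x)=U(\Phi^{-1}(x/|x|))$ is bounded, nonconstant and homogeneous of degree zero. The map $\tilde u$ from Proposition~\ref{prop:real} has the required properties.

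\textbf{Step 6. Proof of (b).} For $\ve>0$ the divergence of $F$ has the form $e^{bt}\rho^{p-1}dt\otimes\mu_\ve$, where $\mu_\ve$ is a measure on $\{\delta\le\delta_\ve\}$. By \eqref{eq:div},
\[
|\mu_\ve|(\mathbb S)\lesssim\delta_\ve^{\nu+\beta p+\alpha-2}+\int_{\{\delta<\delta_\ve\}}w\big(\ve+\delta^{2\beta+\alpha-2}\big)\delta^{-\beta(n-1)}dy .
\]
The first term bounds the jump of the normal flux on $\{\delta=\delta_\ve\}$. For $p<2$ we use $w\le\min\{\ve^{p-2},\delta^{\beta(p-2)}\}$, and for $p>4$ we use $w\lesssim\delta_\ve^{\beta(p-2)}$. In both cases
\[
|\mu_\ve|(\mathbb S)\lesssim\delta_\ve^{\nu+\beta p+\alpha-2}+\ve^{p-1}\delta_\ve^\nu=o(\ve^{p-1}),
\]
because the choice of $\beta$ gives $\nu+\beta p+\alpha-2>\alpha(p-1)$. Write the $t$-component of the flux as $e^{bt}\rho^{p-1}J_\ve(y)$. By dominated convergence, $J_\ve\to J_0$ in $L^1(\mathbb S)$.

Choose small numbers $\ve_j\downarrow0$ such that $1/\ve_j$ are integers and
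\[
\ve_j^{1-p}|\mu_{\ve_j}|(\mathbb S)+\|J_{\ve_j}-J_0\|_{L^1}\le4^{-j(p-1)}.
\]
Let $t_0=0$ and $t_{j+1}=t_j-1/\ve_j$. On $(t_{j+1},t_j)$ we use the construction with $\ve=\ve_j$ and $\rho(t)=e^{j-\ve_j(t-t_j)}$. Then $\rho$ is continuous, $\rho\le e^{-\ve_0t}$, and $\rho\to\infty$ as $t\to-\infty$. Steps 3 and 4 still apply.

The measure $\mu=-\dv F$ consists of the contributions just described and of the jumps of the $t$-flux at $t=t_j$. Let $A_i=\{e^{-i-1}\le|x|<e^{-i}\}$. The $j$-th interval corresponds to $1/\ve_j$ of these annuli, and $\rho\le e^{j+1}$ on it. Therefore
\[
\sum_i\big(e^{bi}|\mu|(A_i)\big)^{\frac1{p-1}}\lesssim\sum_je^j4^{-j}<\infty .
\]
The sequence $e^{bi}|\mu|(B_{e^{-i}})$ is the convolution of $e^{bi}|\mu|(A_i)$ with a decaying geometric sequence, so it also belongs to $\ell^{1/(p-1)}$. This means that $\cW^\mu_G(0,1)<\infty$. Finally, $\fint_{B_\vr}|u|^\gamma dx\to\infty$ because $\rho\to\infty$. Both properties pass to $\tilde u$ and $\tilde\mu$ from Proposition~\ref{prop:real}.
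\end{proof}

\section*{Appendix}

Maps with the distortion required in Lemma~\ref{lem:snow} are constructed in \cite{Wu,RV}. We give a proof because we also need smoothness on an open set of full measure.

\begin{proof}[Proof of Lemma~\ref{lem:snow}]
We work in $\R^{n-1}$ and let $\delta(x)$ be the distance to the axis $\R e_1$. We construct $\Phi$ commuting with the translation by $e_1$ and equal to the identity on $\{\delta\ge1\}$. It descends to a solid torus, which we identify with a tubular neighbourhood of the circle $\{y''=0\}$ in $\mathbb S$.

The \emph{spindle} of a segment is the closed double cone with tips at its ends and half-aperture $\pi/6$. Let $D$ be the spindle of $[0,e_1]$ and put
\[
V_0=\bigcup_{i\in\Z}(D+ie_1),\qquad V=V_0\cup\bigcup_{i\in\Z}B_{1/4}(ie_1).
\]
Then $\{\delta<\frac1{10}\}\subset V\subset\{\delta<1\}$.

\textbf{Step 1. A polygon.} Fix $s\in(1,n-1)$ and a large integer $1/d$. Join $0$ to $e_1$ by the following simple path in the lattice $d\Z^{n-1}$. It runs along the axis to the middle of $D$. There it visits all lattice points of a cube of side about $d^{1-s/(n-1)}$, slice by slice, with $x_1$ nondecreasing. It then continues along the axis. The path has $K\approx d^{-s}$ edges. So $Kd^{n-1}<1$, and the number $\beta$ defined by $Kd=K^\beta$ tends to $1-1/s$ as $d\to0$.

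Let $P:[0,1]\to D$ parametrize the path with constant speed. For $\tau\in[0,1]$ put
\[
P_\tau(\sigma)=(1-\tau)\sigma e_1+\tau P(\sigma),\qquad\ell(\tau)=\frac{1-\tau}K+\tau d .
\]
The edges of $P_\tau$ have length at most $\ell$, so their spindles lie within $\ell/(2\sqrt3)$ of them. Consecutive edges form an angle of at least $\pi/2$. Since $x_1$ is nondecreasing along $P$, other pairs of edges are at distance at least $\ell/\sqrt2$. By concavity of the distance to $\partial D$, all edges except the first and the last are at distance at least $\ell/2$ from $\partial D$. Thus the $K$ spindles lie in $D$ and meet only at common tips, at a positive angle. Only the first and the last touch $\partial D$.

\textbf{Step 2. A deformation.} Let each spindle move by similarities depending smoothly on $\tau$, the first and the last by homotheties, and repeat this periodically. Outside the interior of $V_0$ prescribe the velocity
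\[
\frac{\ell'}\ell\sum_i\chi(|x-ie_1|)(x-ie_1),
\]
where $\chi$ is smooth, $\chi=1$ on $[0,\frac18]$ and $\chi=0$ on $[\frac14,\infty)$. This velocity is tangent to $\partial V_0$, and the same formula gives the velocity of the first and last spindles.

By Step~1 we have defined a Lipschitz field on a closed subset of $[0,1]\times\R^{n-1}$ that is a union of trajectories. Whitney's extension gives a periodic Lipschitz field that is smooth off this set. Its time-one map $\Theta$ is bi-Lipschitz and smooth off a closed null set. It preserves $V_0$ and is the identity outside $V$.

\textbf{Step 3. Iteration.} The map $T(x)=\Theta(x/K)$ has the following properties.
\begin{itemize}
\item If $x/K\notin V$, then $T(x)=x/K$. Otherwise $T(x)\in V$.
\item On each spindle of $V_0$, $T$ is a similarity of ratio $d$, and $T(V_0)\subset V_0$.
\item If $K$ divides $i$, then on $B_{1/4}(ie_1)$ the map $T$ is a similarity of ratio $d$ with values in $V$. Otherwise it maps this ball into $V_0$.
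\end{itemize}
So almost every orbit consists of steps of ratio $1/K$ followed by steps of ratio $d$, with at most two exceptional steps. For $\Phi_j(x)=T^j(K^jx)$ and $\delta(x)\approx K^{-J}\le1$, the number of steps of ratio $d$ is $\min\{j,J\}+O(1)$. Hence, uniformly in $j$,
\[
|D\Phi_j(x)v|\approx(Kd)^{\min\{j,J\}}|v|\approx\max\{\delta(x),K^{-j}\}^{-\beta}|v| .
\]
In particular the maps $\Phi_j^{-1}$ are uniformly Lipschitz.

We have $\Phi_{j+1}(x)=\Phi_j(K^{-j}\Theta(K^jx))$. So $\Phi_{j+1}=\Phi_j$ on $\{\delta\ge K^{-j}\}$, and $|\Phi_{j+1}-\Phi_j|\le cd^j$ everywhere. The limit $\Phi$ is a homeomorphism with Lipschitz inverse and with the stated regularity and distortion. It maps the axis into $T^j(V_0)$, whose measure per period is $(Kd^{n-1})^j|D|\to0$.
\end{proof}

\end{document}
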